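# A short proof of the Ahangari Maleki–Şega theorem on quadratic algebras with dim R₂ ≤ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahangari Maleki and Şega proved that a commutative quadratic algebra $R$ with $\dim R_2\le 3$ is, over the algebraic closure, a Golod quotient of a complete intersection of codimension at most three. They also determined when $R$ is absolutely Koszul. We give a short proof, uniform in the characteristic, based on matrix square roots of a single quadric. It lowers the codimension to two, which is optimal.

## 1. Introduction

Algebras are commutative and standard graded over a field $k$, and modules are finitely generated and graded. An algebra $R$ is *quadratic* if it is defined by quadrics, and *Koszul* if $k$ has a linear resolution over $R$. It is *absolutely Koszul* if every $R$-module has finite linearity defect [HI]. It is a *trivial fiber extension* of $R/(U)$ if $U\subseteq R_1$ is a subspace, possibly zero, with $UR_1=0$.

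A surjection $P\to R$ with kernel in degrees $\ge2$ is *Golod* if Serre's inequality of Poincaré series
$$\mathrm P^R_k\preccurlyeq \frac{\mathrm P^P_k}{1-z(\mathrm P^P_R-1)}$$
is an equality. The inequality also holds for bigraded series, so it does not matter whether internal degrees are recorded. Put
$$h(t)=\frac{1+2t-2t^3}{1-t}.$$

**Theorem.** *Let $R$ be a quadratic algebra over any field $k$, with $\dim_kR_2\le3$.*

**(A)** *There is a surjective Golod homomorphism of graded $\bar k$-algebras $P\to R\otimes_k\bar k$, where $P$ is a complete intersection of at most two quadrics. At most one quadric is needed unless $R$ is a trivial fiber extension of an algebra $R'$ with $\dim R'_1=\dim R'_2=3$.*

**(B)** *The following are equivalent:*

1. *$R$ is absolutely Koszul;*
2. *$R$ is Koszul;*
3. *$R$ is not a trivial fiber extension of an algebra with Hilbert series $h(t)$.*

**Previous results.** Backelin [B] proved that $R$ is Koszul when $\dim R_2\le2$. For $\dim R_2=3$ and characteristic different from $2$, Conca [C2] settled Koszulness in the artinian case, and D'Alì [D] settled the remaining case.

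Ahangari Maleki and Şega [AŞ] proved (B), and the first assertion of (A) with a complete intersection of codimension at most three. Theirs is the only proof I know of. It treats eight structural cases for artinian rings and about thirteen for non-artinian rings, with substantial separate arguments in characteristic $2$. It also relies on arguments from [C2], the classification in [D], and a theorem of Avramov, Kustin and Miller [AKM].

**What is new.** The proof below uses none of those results and needs no normal forms. The bounds two and one in (A) are also new.

A *Conca generator* is a linear form $x$ with $x^2=0$ and $xR_1=R_2$. It yields a Golod map from a hypersurface [C1, AIŞ]. We replace $x$ by a *matrix* of linear forms, and $R_1$ by a subspace. The resulting "good" subspaces are closed under extensions (§3), and a nonzero one exists whenever $\dim R_1>\dim R_2$ (§4). Dividing by a maximal good subspace therefore leaves at most three variables, where a direct argument finishes the proof (§5).

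## 2. Standard facts

An element of homological degree $i$ and internal degree $j$ has *weight* $j-i$. The regularity $\operatorname{reg}_PM$ is the supremum of the weights occurring in $\operatorname{Tor}^P(M,k)$. We use the following general results.

**(F1)** Let $P$ be a quotient of a polynomial ring $Q$ by a regular sequence of quadrics. The minimal resolution of $k$ over $P$ is linear, and it is a graded-commutative DG algebra in which odd elements square to zero [T]. Moreover $\operatorname{reg}_PM\le\operatorname{reg}_QM$ for every $P$-module $M$ [AE].

**(F2)** Let $P\to R$ be a surjection with kernel in degrees $\ge2$. The map is Golod and $R$ is Koszul if and only if $P$ is Koszul and $\operatorname{reg}_PR\le1$. See [HI, 5.8] and [CINR, 3.1].

**(F3)** Absolutely Koszul algebras are Koszul [HI, 1.13]. If $R$ is Koszul and $R\otimes_k\bar k$ is a Golod quotient of a complete intersection, then $R$ is absolutely Koszul. See [HI, 5.9] and [CINR, 3.4].

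**(F4)** Let $P\to R$ be as in (F2), and let $F$ be a minimal DG algebra resolution of $k$ over $P$. Put $\mathcal A=R\otimes_PF$, and let $\mathcal B$ be a homogeneous basis of $H_{\ge1}(\mathcal A)$. Suppose there is a map $\mu:\bigsqcup_{n\ge1}\mathcal B^n\to R_+\mathcal A$ such that $\mu(b)$ is a cycle representing $b$ for each $b\in\mathcal B$, and
$$\partial\mu(b_1,\dots,b_n)=\sum_{i=1}^{n-1}\overline{\mu(b_1,\dots,b_i)}\,\mu(b_{i+1},\dots,b_n),\tag{1}$$
where $\bar a=(-1)^{|a|+1}a$. Then $P\to R$ is Golod [G, Proposition 1]; see also [RŞ, 1.1]. The right side of (1) is a cycle whenever (1) holds for shorter sequences.

## 3. Square roots of quadrics

Until the proof of (B), the field $k$ is algebraically closed. Let $R=Q/I$ be quadratic, where $Q=\operatorname{Sym}V$ and $V=R_1$. Put
$$e=\dim V,\qquad r=\dim R_2,\qquad X=\{p\in V^*: q(p)=0\text{ for all }q\in I_2\}.$$
Products of subspaces are taken in $R$. We write $E^n$ for the direct sum of $n$ copies of $E$.

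**Definition.** A *root* of $q\in Q_2$ is an $n\times n$ matrix $\Phi$ with entries in $V$, where $n\ge1$, such that $\Phi^2=q\cdot 1_n$ over $Q$. It *covers* a subspace $U\subseteq V$ if the map $\Phi:U^n\to(UV)^n$ is onto. The subspace $U$ is *good* if it is covered by a root of some element of $I_2$.

**Lemma 1.** *Suppose that a root $\Phi$ of a nonzero $q\in I_2$ covers $U$. Put $P=Q/(q)$ and $J=UR$. Then $\operatorname{reg}_PJ\le1$.*

*Proof.* The module $N=\operatorname{coker}(\Phi:Q(-1)^n\to Q^n)$ is killed by $q$ and has projective dimension one over $Q$. So it is a maximal Cohen–Macaulay $P$-module. As for any matrix factorization [E], it has the resolution
$$\cdots\xrightarrow{\Phi}P(-2)^n\xrightarrow{\Phi}P(-1)^n\xrightarrow{\Phi}P^n.$$
Multiplying $\Phi J_1^n=J_2^n$ by $R_{d-1}$ gives $\Phi J_d^n=J_{d+1}^n$ for all $d\ge1$. Hence
$$\operatorname{Tor}^P_i(J,N)_j=0\qquad\text{for } j>i+1.\tag{2}$$
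If $z$ is an $N$-regular linear form, then (2) passes from $N$ to $N/zN$, by the exact sequence
$$\operatorname{Tor}^P_i(J,N)_j\to\operatorname{Tor}^P_i(J,N/zN)_j\to\operatorname{Tor}^P_{i-1}(J,N)_{j-1}.$$

Choose a basis $x_1,\dots,x_e$ of $V$ with $q\notin(x_2,\dots,x_e)$. Then $x_2,\dots,x_e$ is a system of parameters of $P$, hence an $N$-regular sequence. Modulo this sequence, $\Phi$ is $x_1$ times an invertible constant matrix. Thus $N/(x_2,\dots,x_e)N\cong k^n$, and (2) holds with $k$ in place of $N$. ∎

We build roots with two classical constructions of matrix factorizations [K, Y]. Let $\Phi,\Psi$ be roots of $q,q'$, and let $a,b\in V$ and $\varepsilon\in k$. Squaring shows that
$$\begin{pmatrix}\Phi&a\cdot1\\ b\cdot1&-\Phi\end{pmatrix}\quad\text{is a root of } q+ab,\tag{3}$$
$$\Theta_\varepsilon=\begin{pmatrix}\Phi\otimes1&0\\0&-\Phi\otimes1\end{pmatrix}+\varepsilon\begin{pmatrix}0&1\otimes\Psi\\1\otimes\Psi&0\end{pmatrix}\quad\text{is a root of } q+\varepsilon^2q'.\tag{4}$$
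Iterating (3), starting from the matrix $(0)$, shows that every quadric has a root.

We apply (4) through the following observation, in which "almost all" means "all but finitely many".

> **(∗)** Let $f,g:E\to E'$ be linear maps of finite-dimensional spaces. If $f$ is onto, or $g$ is onto, or $f(E)+g(\ker f)=E'$, then $f+\varepsilon g$ is onto for almost all $\varepsilon$.

The first two cases hold because surjectivity is an open condition. For the third, write $E=E_0\oplus\ker f$. Consider the map equal to $f+\varepsilon g$ on $E_0$ and to $g$ on $\ker f$. It is onto for $\varepsilon=0$, hence for almost all $\varepsilon$. For $\varepsilon\ne0$ it has the same image as $f+\varepsilon g$.

**Lemma 2.** *Let $U\subseteq W\subseteq V$. If $U$ is good in $R$ and $W/U$ is good in $R/(U)$, then $W$ is good in $R$.*

*Proof.* Lift to $V$ the entries of a root showing that $W/U$ is good, using a linear section of $V\to V/U$. This gives a root $\Psi$, of size $m$ say, inducing a surjection $(W/U)^m\to(WV/UV)^m$. Its quadric $q'$ satisfies $q'+\sum a_ib_i\in I_2$ for some $a_i\in U$ and $b_i\in V$.

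Apply (3) once for each product $a_ib_i$. Since $a_i$ acts as zero on $R/(U)$, each new induced map is block triangular with surjective diagonal blocks, hence surjective. So we may assume $q'\in I_2$.

Let $\Phi$ be a root of an element of $I_2$ that covers $U$. By (∗), for almost all $\varepsilon$ the matrix $\Theta_\varepsilon$, of size $s$ say, induces surjections
$$U^s\to(UV)^s\qquad\text{and}\qquad(W/U)^s\to(WV/UV)^s.$$
It therefore covers $W$. ∎

**Lemma 3.** *A subspace $U\subseteq V$ is good in each of the following situations. All equations are in $R$.*

**(a)** *There are $x,y,a\in V$ with $xU=yU=UV$, $aU=0$ and $xy\in aV$.*

**(b)** *$U=ku$, and there are $w\in R_2$ and $p\in V^*\setminus X$ with $uv=p(v)w$ for all $v\in V$.*

**(c)** *$U=V$, $X=\{0\}$, and there are $x,u\in V$ with $x^2=xu=0$, $\dim R_2/xV=1$ and $uV\not\subseteq xV$.*

Conditions like (a) also appear in [AŞ, §2].

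*Proof.* (a) The root $\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$ of $xy$ covers $U$. Choose $b\in V$ with $xy+ab\in I_2$ and apply (3). Since $aU=0$, the new root induces a block triangular map, and it still covers $U$.

(b) Choose $q\in I_2$ with $q(p)\neq0$, and a root $\Psi$ of $q$, of size $m$. The constant matrix $\Psi(p)$ is invertible, because its square is $q(p)\cdot1$. For $c\in k^m$ we have $\Psi\cdot(uc)=w\,\Psi(p)c$. So $\Psi$ covers $ku$.

(c) Identify $R_2/xV$ with $k$, and let $p(v)$ be the class of $uv$. Then $p\ne0$, so $p\notin X$. Choose $\Psi$ as in (b), and apply (4) with $\Phi=(x)$. Write the resulting map $V^{2m}\to R_2^{2m}$ as $f+\varepsilon g$.

The map $f$ has image $(xV)^{2m}$ and kills $(ku)^{2m}$. Since $\Psi(p)$ is invertible, $g$ induces a surjection $(ku)^{2m}\to(R_2/xV)^{2m}$. By (∗), some $\Theta_\varepsilon$ covers $V$. ∎

## 4. Good subspaces exist

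**Proposition 4.** *If $r\le3$ and $e>r$, then $V$ has a nonzero good subspace.*

*Proof.* Suppose not. Lemma 3(a) with $x=y=a=0$ and Lemma 3(b) give:

**(i)** If $0\ne u\in V$, then $uV\neq0$. If moreover $uV=kw$, then the functional $p_u$ defined by $uv=p_u(v)w$ lies in $X$.

We deduce:

**(ii)** If $\dim UV\le1$, then $\dim U\le\dim UV$.

This is clear if $UV=0$. If $UV=kw\neq0$, then $u\mapsto p_u$ embeds $U$ linearly in $X$. But $X$ contains no two-dimensional subspace. Indeed, restriction to such a subspace would give a surjection $R\to k[s,t]$. It would be bijective in degree two, with $r=3$. Its kernel in degree one would then be nonzero and annihilate $V$, contrary to (i). This proves (ii).

Since $X$ is a cone, there are three possibilities.

**Case 1: $X$ contains independent vectors $p,p'$.** Put $U=\ker p\cap\ker p'$. Evaluation at $p$ and $p'$ maps $R_2$ onto $k^2$ and kills $UV$. Thus $\dim UV\le r-2\le1$, whereas $\dim U=e-2>r-2$. This contradicts (ii).

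**Case 2: $X=\{0\}$.** By (i),
$$\dim uV\ge2\quad\text{for all }0\neq u\in V.\tag{5}$$
Following Conca [C2], we consider a linear form of square zero and its annihilator. The condition $x^2=0$ consists of $r$ homogeneous equations in $e>r$ unknowns, so it has a solution $x\ne0$. Lemma 3(a) gives $xV\ne R_2$. Hence $\dim xV=2$ and $r=3$.

The space $A=\{u\in V:xu=0\}$ contains $x$ and has dimension $e-2\ge2$. Lemma 3(c) gives $AV=xV$. So the quadratic form $y\mapsto y^2\in R_2/xV\cong k$ factors through the plane $V/A$, where it has a nontrivial zero. Thus there is a hyperplane $H\subset V$ with $y^2\in xV$ for all $y\in H$. Since $xA=0$ and $A$ is not good, Lemma 3(a) gives $yA\ne AV$ for all $y\in H$.

Therefore $H$ acts as a linear space of maps $A\to AV$ of rank at most one. In such a space, either all maps vanish on a common hyperplane, or all have image in a common line. This is because two rank-one maps with different kernels and different images have a sum of rank two.

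Write $V=H\oplus kz$. In the first alternative, some nonzero $u\in A$ has $uH=0$, so $uV=kuz$. In the second, $HA\subseteq L$ for a line $L\subset AV$. Since $\dim A\ge2$ and $\dim AV/L=1$, some nonzero $u\in A$ has $uz\in L$, so $uV\subseteq L$. Both conclusions contradict (5).

**Case 3: $X=kp$ with $p\neq0$.** Put $U=\ker p$ and $T=UV$. Evaluation at $p$ shows that $\dim T\le r-1<\dim U$. By (ii), $\dim T=2$, and so $\dim U\ge3$. Consider the closed cone
$$D=\{v\in V: vU\ne T\}.$$
By Lemma 3(a), it suffices to find $x,y\in V\setminus D$ with $xy=0$.

We first show that $\dim D\le2$. For $[\lambda]\in\mathbb P(T^*)\cong\mathbb P^1$, let $D_\lambda\subseteq V$ and $N_\lambda\subseteq U$ be the left and right kernels of the pairing
$$V\times U\to k,\qquad(v,u)\mapsto\lambda(vu).$$
Then $D=\bigcup_\lambda D_\lambda$ and $\dim D_\lambda=1+\dim N_\lambda$. Since $N_\lambda V$ lies in the line $\ker\lambda$, (ii) gives $\dim N_\lambda\le1$.

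Put $S=\{u\in U:uU=0\}$. Clearly $S\subseteq D_\lambda$. Also $N_\lambda\subseteq S$ by (i), because every functional in $X$ vanishes on $U$. If $\dim S\ge2$, then every $D_\lambda$ equals $S$ and has dimension two. If $\dim S\le1$, then $N_\lambda\ne0$ forces $N_\lambda=S$ and $\ker\lambda=SV$. So $D$ is then the union of a one-parameter family of lines and at most one plane. Either way $\dim D\le2$.

In particular $D$ contains only finitely many two-dimensional subspaces $\Pi$, since each is an irreducible component. As $\dim U\ge3$, a general $y\in U$ lies outside $D$ and satisfies $y\Pi\ne0$ for each such $\Pi$ with $U\Pi\ne0$.

Let $K=\{v\in V:vy=0\}$. Since $yU=yV=T$, we have $\dim K=e-2\ge2$ and $K+U=V$. Moreover $UK\ne0$, since otherwise the nonzero space $K\cap U$ would annihilate $K+U=V$. If $K\subseteq D$, then $K$ is one of the subspaces $\Pi$, contrary to the choice of $y$. So there is $x\in K\setminus D$, as required. ∎

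## 5. Proof of the Theorem

### Part (A)

The Hilbert series of $R$ and the dimension of its degree-one socle do not change under field extension. So we may assume $k=\bar k$. If $I=0$, take $P=R$. Assume from now on that $I\neq0$.

The zero subspace is good, so we may choose a maximal good subspace $U$. By Lemma 2, the quadratic algebra $R'=R/(U)$ has no nonzero good subspace. Put $e'=\dim R'_1$ and $r'=\dim R'_2$. Proposition 4 gives
$$e'\le r'\le3.$$

**Suppose that $e'\le2$.** Then $R'$ has $\binom{e'+1}2-r'\le1$ quadratic relations. It is thus the quotient of $Q$ by a regular sequence consisting of linear forms and at most one quadric. Hence $\operatorname{reg}_QR'\le1$.

The subspace $U$ is covered by a root of some $q\in I_2$. We may assume $q\ne0$, by applying (4) and (∗) with $\Psi$ a root of a nonzero element of $I_2$. Put $P=Q/(q)$. Lemma 1 and (F1) give
$$\operatorname{reg}_PR\le\max\{\operatorname{reg}_P(UR),\ \operatorname{reg}_PR'\}\le1.$$
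By (F2), $P\to R$ is Golod and $R$ is Koszul.

**Suppose that $e'=r'=3$.** Then $UV=0$, so $R$ is a trivial fiber extension of $R'$. Choose a complement $V'$ of $U$ in $V$. Then $R'=Q'/I'$, where $Q'=\operatorname{Sym}V'$ and $I'=I\cap Q'$ is generated by three independent quadrics.

We shall choose a quotient $P'$ of $Q'$ by a regular sequence of at most two quadrics in $I'$, and put $P=P'\otimes_k\operatorname{Sym}U$. We then have
$$\operatorname{Tor}^P(R',k)=\operatorname{Tor}^{P'}(R',k)\otimes_k\textstyle\bigwedge U,$$
with $\bigwedge U$ of weight zero. The kernel of $R\to R'$ is a direct sum of copies of $k(-1)$. Hence
$$\operatorname{reg}_PR\le\max\{1,\ \operatorname{reg}_{P'}R'\}.\tag{6}$$

If $I'$ has height one, its generators have a common linear factor, so $I'\cong Q'_+(-1)$. Take $P'=Q'$. Then $\operatorname{reg}_{P'}R'=1$, and (6) and (F2) show that $P\to R$ is Golod and $R$ is Koszul.

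Otherwise $I'=(f_1,f_2,f_3)$ with $f_1,f_2$ a regular sequence. Take $P'=Q'/(f_1,f_2)$ and $C=P'/\operatorname{ann}_{P'}(f_3)$. There is an exact sequence
$$0\to C(-2)\to P'\to R'\to0.\tag{7}$$
Choose a linear form $z$ that is regular on $P'$, and hence on $C$. Put $B=P'/zP'$ and write $C/zC=B/\mathfrak a$. Then
$$\operatorname{Tor}^{P'}(C,k)=\operatorname{Tor}^B(B/\mathfrak a,k).$$
The ring $B$ is a complete intersection with Hilbert series $1+2t+t^2$ and socle $B_2$. Its proper homogeneous ideals are therefore $0$, $B_+$, $B_2$, and the ideals generated by one nonzero linear form. The annihilator of a nonzero linear form is again of this last kind. So $B/\mathfrak a$ has a linear resolution unless $\mathfrak a=B_2$.

If $\mathfrak a\ne B_2$, then (7) gives $\operatorname{reg}_{P'}R'\le1$. Again (6) and (F2) show that $P\to R$ is Golod and $R$ is Koszul.

It remains to treat $\mathfrak a=B_2\cong k(-2)$. By (7), the Hilbert series of $R'$ is
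$$\frac{(1+t)^2-t^2(1+2t)}{1-t}=h(t).$$
Also by (7), $\operatorname{Tor}^{P'}_1(R',k)$ is one-dimensional of weight one, and $\operatorname{Tor}^{P'}_i(R',k)$ is concentrated in weight two for $i\ge2$. We verify (F4).

Let $F'$ be the resolution of $k$ over $P'$ given by (F1). Let $F$ be its tensor product with the Koszul resolution of $k$ over $\operatorname{Sym}U$, and put $\mathcal A=R\otimes_PF$. In $\mathcal A$, weights add under multiplication, $\partial$ raises weight by one, and the part of positive weight is $R_+\mathcal A$. By (6), and since the kernel of $P\to R$ lies in degrees $\ge2$, the space $H_{\ge1}(\mathcal A)$ lies in weights one and two.

The weight-one homology of
$$\mathcal A/U\mathcal A=(R'\otimes_{P'}F')\otimes_k\textstyle\bigwedge U$$
is represented by the $\bigwedge U$-multiples of one cycle of homological degree one. Lift that cycle to an element $\alpha\in\mathcal A_1$ of weight one. Every weight-one class of $\mathcal A$ then has a representative in the ideal $\alpha\mathcal A+U\mathcal A$. This ideal has square zero, because $\alpha^2=0$, $\alpha\in R_+\mathcal A$ and $UR_+=0$.

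Choose a bihomogeneous basis $\mathcal B$ of $H_{\geq1}(\mathcal A)$ and bihomogeneous representatives $\mu(b)$, taking those of weight one in this ideal. By induction on $n\ge2$ we define bihomogeneous elements $\mu(b_1,\dots,b_n)$ of weight $1+d$, where $d$ is the number of indices $i$ such that $b_i$ has weight two.

* If $d=0$, put $\mu(b_1,\dots,b_n)=0$. Every product on the right side of (1) vanishes, so (1) holds.
* If $d\ge1$, the right side of (1) is a cycle of weight $2+d\ge3$. It is therefore the boundary of an element of weight $1+d$, which we take as $\mu(b_1,\dots,b_n)$.

All values of $\mu$ lie in $R_+\mathcal A$, so $P\to R$ is Golod by (F4). This proves (A). ∎

### Part (B)

Now $k$ is arbitrary. The equivalence of conditions 1 and 2 follows from (A) and (F3).

*Condition 3 implies condition 2.* Condition 3 fails exactly when the Hilbert series of $R$ equals $h(t)+st$ for some integer $s$ with $0\le s\le\dim_k\operatorname{Soc}(R)_1$. So condition 3, like Koszulness, is unchanged by field extension, and we may assume $k=\bar k$. The proof of (A) showed that $R$ is Koszul except in the case $\mathfrak a=B_2$. In that case condition 3 fails.

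*Condition 2 implies condition 3.* Suppose that $R$ is Koszul and is a trivial fiber extension of $R'=R/(U)$. The subalgebra generated by a complement of $U$ in $R_1$ maps isomorphically onto $R'$. By functoriality, $\operatorname{Tor}^{R'}(k,k)$ is a bigraded direct summand of $\operatorname{Tor}^R(k,k)$. Hence $R'$ is Koszul. If its Hilbert series were $h(t)$, the Poincaré series of $k$ over $R'$ would be
$$\frac1{h(-t)}=\frac{1+t}{1-2t+2t^3}=1+3t+6t^2+10t^3+14t^4+16t^5+12t^6-4t^7+\cdots.$$
This is impossible, since a coefficient is negative. ∎

**Remark (two is optimal).** Let $R=k[x,y,z]/(x^2,y^2,z^2)$, and suppose that $P\to R$ is Golod, with $P$ a complete intersection of codimension at most one. By (F2), $P$ is quadratic and $\operatorname{reg}_PR\le1$. But $R$ is then the quotient of $P$ by a regular sequence of at least two quadrics, so the Koszul complex gives $\operatorname{reg}_PR\ge2$, a contradiction.
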